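\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
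\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Weights for arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of weights of the $\ell$-fusion system of any compact
Lie group, connected or not, at any prime $\ell$. The formula is the principal
case of a blockwise weight identity for compact Lie groups, in which simple
equivariant modular perverse sheaves on the nilpotent cone take the place of
simple modules. We deduce this identity from the recently proved blockwise
Alperin weight conjecture for finite groups, by counting in Chevalley groups
modulo prime divisors of $q-1$.
\end{abstract}

\maketitle

\section{Introduction}

Kessar, Malle and Semeraro \cite[Thm~1]{KMS} showed that the $\ell$-fusion
system of a compact Lie group with Weyl group $W$ has $|\Irr(W)|$ weights,
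provided that the group is connected and $\ell$ is good for it. We remove both
hypotheses:

\begin{thmA}\label{thm:fusion}
 Let $G$ be a compact Lie group, $\ell$ any prime and $\cF$ the fusion system
 of $G$ on a Sylow $\ell$-subgroup. Put $\pi=G/G^\circ$ and let $B_0$ be the
 principal $\ell$-block of its normal subgroup $G^\circ C_G(G^\circ)/G^\circ$.
 Then
 \[\bw(\cF)=\sum_{x\in\cS(G^\circ)/\pi}|\IBr(\pi_x\mid B_0)|.\]
\end{thmA}

In this formula $\IBr(\pi_x\mid B_0)$ is the set of irreducible Brauer
characters of the stabiliser $\pi_x$ in blocks covering $B_0$, and $\cS$ is
defined as follows. For a homomorphism $\phi:\SU(2)\to G$ let $A_G(\phi)$ be
the component group of $C_G(\phi)$. We call $(\phi,\psi)$ an \emph{ordinary
pair} if $\psi\in\Irr(A_G(\phi))$, and a \emph{modular pair} if
$\psi\in\IBr(A_G(\phi))$. For connected $G$, the Springer correspondence embeds
$\Irr(W)$ into the set of classes of ordinary pairs, and $\cS(G)$ is the set of
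classes of modular pairs occurring in the reductions modulo $\ell$ of the pairs
in its image. For good $\ell$ this set is in bijection with $\Irr(W)$.
\medskip

Theorem~\ref{thm:fusion} is one case of a form of Alperin's weight conjecture
\cite{Al87} which holds for every compact Lie group. By the Jacobson--Morozov
theorem, the classes of modular pairs index the simple $G_\CC$-equivariant
perverse sheaves with coefficients in $\overline\FF_\ell$ on the nilpotent
cone. For finite $G$ these are the simple modules. To count all of them one
needs more weights than the usual definition provides. We define a
\emph{weight} of $G$ to be a triple $(P,\phi,\rho)$, where $P$ is an
$\ell$-toral subgroup and $\phi:\SU(2)\to C_G(P)$ is a homomorphism, such that
\begin{itemize}
\item the group $\Gamma_G(P,\phi):=N_{C_G(\phi)}(P)/P$ is finite,
\item $\rho\in\Irr(\Gamma_G(P,\phi))$ has $\ell$-defect zero, and
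\item $(\phi,\rho)$ is a cuspidal pair of $N_G(P)/P$ in the sense of Lusztig.
\end{itemize}
The usual weights are those with $\phi=1$. In Section~\ref{sec:prelim} we
distribute modular pairs and weights into \emph{blocks}. We also attach to each
modular pair a class of homomorphisms $\SU(2)\to G$, its \emph{core}, which
records its generalised Springer series. The core of a weight $(P,\phi,\rho)$
is the class of $\phi$.

\begin{thmA}\label{thm:block}
 Let $G$ be a compact Lie group and $\ell$ any prime. In each block of $G$, the
 number of $G$-classes of modular pairs with a given core equals the number of
 $G$-classes of weights with that core.
\end{thmA}

For example, if $\ell$ is odd then $\SU(2)$ has three modular pairs. Two of its
weights sit on the maximal torus, and the third has $P=1$ and
$\phi=\mathrm{id}$. For finite $G$, Theorem~\ref{thm:block} is the blockwise
Alperin weight conjecture, proved in the recent preprint \cite{OAI}. We do not
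reprove that result: it is an input to both theorems, also when $G$ is
connected.
\medskip

The proof starts with a reduction to an equivariant statement on simple groups,
modelled on those of Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13}. Following
Kn\"orr and Robinson \cite{KR89}, we turn this statement into an alternating
sum over chains of subgroups. The main step, Proposition~\ref{prop:q=1},
compares that sum with the corresponding one for a Chevalley group over
$\FF_q$, in the spirit of the familiar principle that a count over $\FF_q$
becomes an Euler characteristic at $q=1$. This gives a passage from finite to
compact groups of the kind asked for in the introduction of \cite{KMS}.
Classifications of $\ell$-stubborn subgroups enter only for types $B,C,D$ at odd
primes, where we quote \cite{KMS} and, through it, Oliver \cite{O94}. Modular
pairs of connected groups have been studied by Achar, Henderson, Juteau and
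Riche, and our cores extend the $0$-series which they define in rather good
characteristic \cite{AHJR}.
\medskip

Section~\ref{sec:prelim} sets up weights, cores and blocks, and the two theorems
are proved in Section~\ref{sec:proof}. In Section~\ref{sec:bad} we deduce that
$\bw(\cF)\le|\Irr(W)|$ for all compact Lie groups and all primes, as
conjectured by Semeraro \cite{S23} in the connected case, and we correct one
value in \cite{KMS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ is a prime, $k=\overline\FF_\ell$, $G$ is a compact Lie group
and $K$ is a connected one. The letter $\phi$ denotes a continuous homomorphism
from $\SU(2)$. Up to conjugacy there are finitely many homomorphisms to $G$
from $\SU(2)$, or from a given finite group. A character of defect zero is
identified with its reduction modulo $\ell$.

\subsection{Alperin weights.}
A compact Lie group $P$ is \emph{$\ell$-toral} if $P^\circ$ is a torus and
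$\pi_0(P)$ is an $\ell$-group. An $\ell$-toral $P\le G$ is
\emph{$\ell$-stubborn} if $N_G(P)/P$ is finite and has no non-trivial normal
$\ell$-subgroup. We use these standard facts (see \cite[Sec.~1 and
Appendix]{JMO}).
\begin{enumerate}[(T1)]
\item A non-trivial $\ell$-toral group has a central element of order $\ell$.
 If $P<P'$ are $\ell$-toral, then $N_{P'}(P)/P$ is $\ell$-toral and non-trivial.
\item If a finite $\ell$-group $R$ acts on $K\ne1$, then $C_K(R)\ne1$ and
 $\pi_0(C_K(R))$ is an $\ell$-group.
\item $G$ has finitely many classes of $\ell$-stubborn subgroups. If $P$ is
 $\ell$-stubborn in $K$, then $C_K(P)=Z(P)$.
\end{enumerate}
An \emph{Alperin weight} of $G$ is a pair $(P,\rho)$ with $P$ an $\ell$-stubborn
subgroup and $\rho\in\Irr(N_G(P)/P)$ of defect zero.

By definition, $\bw(\cF)$ counts the defect zero characters of the groups
$\Out_\cF(Q)$, for $Q$ running over the classes of $\cF$-centric, $\cF$-radical
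subgroups. Taking closures matches these classes with the classes of
$\ell$-stubborn $P$ for which $PC_G(P)/P$ is an $\ell'$-group and
$O_\ell(\Out_G(P))=1$, and it preserves outer automisers (see
\cite[Sec.~9]{BLO07} and the proof of \cite[Lemma~2.1]{KMS}). The kernel of a
defect zero character is an $\ell'$-group, so
\begin{equation}\label{eq:wF}
 \bw(\cF)=\#\{\text{classes of Alperin weights $(P,\rho)$ with $\rho$ trivial on
 $C_G(P)$}\}.
\end{equation}

We write $\Br_R$ for the Brauer homomorphism, which truncates an $R$-invariant
element of a group algebra to the centraliser of $R$. It commutes with the maps
induced by $R$-equivariant homomorphisms of finite groups.

\begin{thm}[\cite{OAI}]\label{thm:AWC}
 Let $\Gamma$ be a finite group and $b$ a central idempotent of $k\Gamma$. The
 number of simple $k\Gamma b$-modules equals the number of classes of Alperin
 weights $(R,\rho)$ of $\Gamma$ such that $\Br_R(b)$ acts as the identity on
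 $\rho$.
\end{thm}

\subsection{Cuspidal pairs and cores.}
The prime $\ell$ is \emph{very good} for $K$ if it is good and does not divide
$n$ for any simple factor of type $A_{n-1}$. A \emph{cuspidal datum}
$(L,\phi,\rho)$ of $K$ consists of the centraliser $L$ of a torus and a cuspidal
ordinary pair $(\phi,\rho)$ of $L$. We need the following results of Lusztig
\cite[Sec.~6, 9--15]{Lu84}, \cite[Sec.~2]{Lu88} (for (L2) see also
\cite[Sec.~5]{Bo04}), together with the known structure of the groups
$A_K(\phi)$ \cite[13.1]{Ca85}.
\begin{enumerate}[(L1)]
\item The classes of ordinary pairs of $K$ are partitioned into series, indexed
 by the classes of cuspidal data. The series of $(L,\phi,\rho)$ is in canonical
 bijection with $\Irr(N_K(L)/L)$, and $Z(K)$ acts on its members by the same
 character as on $\rho$. For $L$ a torus this is the Springer correspondence,
 whose image contains all pairs with trivial character. All this is compatible
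 with direct products and central quotients.
\item If $(L,\phi,\rho)$ is a cuspidal datum and $C=C_K(\phi)$, then
 $Z(L)^\circ$ is a maximal torus of $C$, and the Weyl group of $C^\circ$ maps
 isomorphically onto $N_K(L)/L$. By the Frattini argument $C=C^\circ C_L(\phi)$,
 whence $A_L(\phi)\cong A_K(\phi)$ and $C=C^\circ C_C(C^\circ)$.
\item For $K$ simple and simply connected, the data with $\phi\ne1$ are as
 follows. In type $A$ there is one for each central character of order $d>1$;
 the simple factors of $L$ have type $A_{d-1}$, and $C^\circ$ has type $A$. In
 types $B,C,D$ the simple factors of $L$ and $C^\circ$ have types $B,C,D$
 (including $A_1$ and $A_3$), and in type $D_4$ the central character is
 non-trivial. In types $G_2,F_4,E_8$ there is one datum, with $L=K$. In type
 $E_6$ (resp.\ $E_7$) each non-trivial central character has one datum with
 $L=K$, and one with $L$ of type $A_2^2$ and $C^\circ$ of type $G_2$ (resp.\
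 $A_1^3$ and $F_4$).
\item If $\ell$ is good, the image of $Z(K)$ has $\ell'$-index in $A_K(\phi)$.
 If $\ell$ is very good, $A_K(\phi)$ is an $\ell'$-group. In types $B,C,D$ it is
 a $2$-group. For a cuspidal pair $(\phi,\rho)$ of a simple group we have
 $\rho\ne1$, and in types $A_{n-1},G_2,F_4,E_6,E_7,E_8$ it is a linear
 character of $C_n,\fS_3,\fS_4,C_6,\fS_3\times C_2,\fS_5$ respectively. Hence a
 cuspidal character for $K$ has defect zero if and only if $\ell$ is very good
 for $K$.
\end{enumerate}
We call an ordinary pair $(\phi,\rho)$ of $K$, and also its character $\rho$,
\emph{basic} if it arises through (L2) from a cuspidal datum $(L,\phi,\rho)$
with $\ell$ very good for $L$. Then $A_K(\phi)$ is an $\ell'$-group.

\begin{lem}\label{lem:core}
 Let $(\phi,\psi)$ be a modular pair of $K$. There is a unique class of basic
 pairs $(\phi_0,\rho_0)$ whose series contains a pair $(\phi,\chi)$ such that
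 $\psi$ occurs in the reduction of $\chi$. If $\ell$ is good, reduction maps
 the union of the series of the basic pairs bijectively onto the set of classes
 of modular pairs.
\end{lem}

\begin{proof}
The central character of $\rho_0$ has $\ell'$-order, so it is determined by
$\psi$. We may therefore take $K$ simple and simply connected. If $\ell$ is
good, then by (L4) reduction is a bijection from the ordinary pairs with central
character of $\ell'$-order to the modular pairs, and by (L3) a datum is basic
exactly when its central character has $\ell'$-order. If $\ell=2$ and $K$ has
type $B,C,D$, then $\psi=1$ and only the trivial pair is basic.

Let $K$ be exceptional and $\ell$ bad. By (L3) each central character of
$\ell'$-order belongs to exactly one basic pair, whose series contains all
non-cuspidal pairs with that central character. Choose $\chi$ containing $\psi$
with central character of $\ell'$-order. If $\chi$ is cuspidal, then $Z(K)$ is
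an $\ell'$-group and $\chi$ has positive defect. So $\psi$ also occurs in a
second character, which has the same central character and is not cuspidal.
\end{proof}

The class of $\phi_0$ is the \emph{core} of $(\phi,\psi)$. Thus $\cS(K)$
consists of the modular pairs with trivial core. For disconnected $G$, the core
of a modular pair and the cuspidality of an ordinary pair are defined by passing
to any constituent of the restriction to $A_{G^\circ}(\phi)$.

\begin{lem}\label{lem:glauberman}
 Let an $\ell$-toral group $P$ act on $K$, fixing $\phi$. Put
 $K_1=C_K(P)^\circ$, $A=A_K(\phi)$ and $A_1=A_{K_1}(\phi)$. Suppose that $A$ has
 a $P$-stable basic character, or that $A_1$ has a basic character. Then $A$ is
 an $\ell'$-group, the natural map $A_1\to C_A(P)$ is an isomorphism, and the
 Glauberman correspondence maps the $P$-stable basic characters of $A$ onto the
 basic characters of $A_1$.
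\end{lem}

\begin{proof}
Replace $P$ by a finite $\ell$-subgroup which meets all its components and has
the same fixed points. By induction and transitivity of the Glauberman
correspondence we may assume that $P=\langle\theta\rangle$ has order $\ell$.

Write $K=\hat K/Z$, where $\hat K$ is the product of $Z(K)^\circ$ and the
universal cover of $[K,K]$. The hypothesis lifts to $\hat K$. If the conclusion
holds there, the image $\bar Z$ of $Z$ in $A_{\hat K}(\phi)$ is an $\ell'$-group,
so $C_{\bar Z}(\theta)$ consists of images of norms
$z\,\theta(z)\cdots\theta^{\ell-1}(z)$ with $z\in Z$. These norms lie in
$\hat K_1$, since norms from a torus form a connected group, and so do the fixed
points on a simply connected group. Hence $C_{\bar Z}(\theta)$ is the image of
$Z\cap\hat K_1$, and the conclusion descends to $K$. So we may assume that $K$
is simply connected and that $\theta$ is transitive on its simple factors.

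If there are $\ell$ factors, then $A=A_1^\ell$, and the Glauberman correspondent
of $\rho^{\otimes\ell}$ is $g\mapsto\rho(g^\ell)$. This is a Galois conjugate of
$\rho$, and Galois conjugation preserves cuspidality.

Next let $K$ be simple and $\theta$ conjugation by an $\ell$-element $x$. If $A$
has a basic character, then $x\in C_K(\phi)^\circ$, so $x$ lies in a maximal
torus $S$ of $C_K(\phi)$. If $A_1$ has one, then likewise $x$ lies in a maximal
torus $S$ of $C_{K_1}(\phi)$. In both cases $L:=C_K(S)=C_{K_1}(S)$, and $S$ is a
maximal torus of both centralisers. By (L2), both $A$ and $A_1$ are then
identified with $A_L(\phi)$, and they have the same basic characters.

Finally let $K$ be simple and $\theta$ outer. Either $\ell=2$ and the factors of
$K_1$ have types $B,C,D,F_4$, or $\ell=3$, $K$ has type $D_4$ and $K_1$ has type
$G_2$ or $A_2$. By (L3), $K_1$ has no non-trivial basic pair, and each
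non-trivial basic pair of $K$ has a central character moved by $\theta$. So
$\phi=1$, and the claim is clear.
\end{proof}

\subsection{Weights and blocks.}\label{subsec:weights}
Let $P\le G$ be $\ell$-toral. We have $N_G(P)^\circ=P^\circ C_G(P)^\circ$, so a
homomorphism $\SU(2)\to N_G(P)/P$ has a unique lift $\phi$ to $N_G(P)$, and
$\phi$ centralises $P$. Its centraliser in $N_G(P)/P$ is $\Gamma_G(P,\phi)$.
This explains the third condition in the definition of a weight. By (L4), and
given the other two conditions, it says that $\rho$ lies over a basic character
of $A_M(\phi)$, where $M$ may be taken to be $(N_G(P)/P)^\circ$ or
$C_G(P)^\circ$. The weights with trivial core are the Alperin weights. There are
finitely many classes of weights, by (T3) applied to the groups $C_G(\phi)$.

\begin{lem}\label{lem:radical}
 If $(P,\phi,\rho)$ is a weight of $G$, then $P$ contains every $\ell$-toral
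 subgroup $P'$ normalised by $N_G(P)$.
\end{lem}

\begin{proof}
Otherwise, by (T1), $N_{PP'}(P)/P$ is a non-trivial normal $\ell$-toral subgroup
of $N_G(P)/P$. It commutes with $\phi$, so it is a normal $\ell$-subgroup of
$\Gamma_G(P,\phi)$. This is impossible as $\rho$ has defect zero.
\end{proof}

It follows that the weights of a direct product are the products of weights of
the factors. Also, for a finite central subgroup $Z$ of $K$, the weights of
$K/Z$ correspond to the weights of $K$ with $\rho$ trivial on $Z$. Finally, $G$
and $\bar G:=G/Z(G^\circ)^\circ$ have the same weights and the same pairs.

A \emph{block} of $G$ is a primitive central idempotent $b$ of the abstract
group algebra $k\bar G$. It is supported on the finite group
$C_{\bar G}(\bar G^\circ)$. A modular pair $(\phi,\psi)$ lies in $b$ if $b$ acts
as the identity on $\psi$. A weight $(P,\phi,\rho)$ lies in $b$ if $\Br_P(b)$
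acts as the identity on $\rho$. For finite groups these are the usual notions.

\begin{prop}\label{prop:connected}
 The weights of $K$ are the triples $(P,\phi,\rho_1\otimes\rho_0)$, where
 $(\phi,\rho_0)$ is a basic pair of $K$ and $(P,\rho_1)$ is an Alperin weight of
 $C_K(\phi)^\circ$. For a fixed basic pair, their classes correspond to the
 classes of Alperin weights of $C_K(\phi)^\circ$, and they have the central
 character of $\rho_0$.
\end{prop}

\begin{proof}
If $\phi$ occurs in a weight, then $A=A_K(\phi)$ has a basic character by
Lemma~\ref{lem:glauberman}. So assume that it has one, and let $P$ be
$\ell$-stubborn in $C=C_K(\phi)$. As $A$ is an $\ell'$-group, this means that
$P$ is $\ell$-stubborn in $C^\circ$. By (L2) and (T3),
\[\Gamma_K(P,\phi)=N_{C^\circ}(P)/P\times PC_C(P)/P,\qquad PC_C(P)/P\cong A.\]
Since $P$ acts trivially on $A$, Lemma~\ref{lem:glauberman} shows that the
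cuspidality condition holds exactly when the character of the second factor is
basic. For the statement on classes, recall that $C$ induces only inner
automorphisms on $C^\circ$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fusion} and~\ref{thm:block}}\label{sec:proof}

\subsection{Reduction to simple groups.}
In this subsection $K=G^\circ$ is semisimple, $\pi=G/K$, and $b$ is a sum of
blocks of $G$. Let $x$ be a modular pair $(\phi,\psi)$ or a weight
$(Q,\phi,\psi)$ of $K$. We write $n(x,b)$ for the number of irreducible Brauer
characters of $A_G(\phi)$, respectively $\Gamma_G(Q,\phi)$, which lie over
$\psi$ and on which $b$ acts as the identity.

\begin{prop}\label{prop:clifford}
 The number of classes of modular pairs (resp.\ weights) of $G$ in $b$ with core
 $\phi_0$ is $\sum_xn(x,b)$, where $x$ runs over the $G$-classes of modular
 pairs (resp.\ weights) of $K$ with core $G$-conjugate to $\phi_0$.
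\end{prop}

\begin{proof}
For pairs this is Clifford's theorem. Let $(P,\phi,\rho)$ be a weight of $G$,
and put $Q=P\cap K$, $R=P/Q$ and $\Gamma=\Gamma_G(Q,\phi)$. The group
$C_{\Gamma^\circ}(R)$ embeds as a normal subgroup in
$N_\Gamma(R)/R=\Gamma_G(P,\phi)$. By (T2) it is an $\ell$-group, hence trivial,
and by (T2) again $\Gamma$ is finite.

Now fix $(Q,\phi)$ with $Q\le K$ and $\Gamma$ finite, and let
$\Gamma_0=\Gamma_K(Q,\phi)$. The weights of $G$ above $(Q,\phi)$ are the Alperin
weights $(R,\rho)$ of $\Gamma$ which satisfy $R\cap\Gamma_0=1$ and the
cuspidality condition. We express both conditions through the block $B$ of
$\Gamma$ containing $(R,\rho)$.

First, $R\cap\Gamma_0=1$ if and only if $B$ covers a block of $\Gamma_0$ of
defect zero. Indeed, if $B$ does so, its defect groups meet $\Gamma_0$
trivially, and one of them contains $R$. Conversely, if $R\cap\Gamma_0=1$, then
$\rho$ lies over a defect zero character of $C_{\Gamma_0}(R)$. By Brauer's first
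main theorem, the idempotent of that character is $\Br_R(\varepsilon_0)$ for a
block idempotent $\varepsilon_0$ of $\Gamma_0R$ with defect group $R$. Such an
$\varepsilon_0$ is a sum of defect zero blocks of $\Gamma_0$.

Assume this holds, and put $M=(N_G(Q)/Q)^\circ$. Then $(N_G(P)/P)^\circ$ is
identified with $M_1=C_M(R)^\circ$. Let $\varepsilon$ and $\varepsilon_1$ be the
sums of the idempotents of the basic characters of $C_M(\phi)\unlhd\Gamma$ and
of $C_{M_1}(\phi)$. The Glauberman correspondence is given by the Brauer
homomorphism, so $\Br_R(\varepsilon)=\varepsilon_1$ by
Lemma~\ref{lem:glauberman}; if the hypothesis of that lemma fails, both sides
are zero. Hence $\rho$ satisfies the cuspidality condition if and only if $B$
covers a basic character of $C_M(\phi)$.

Together, the two conditions say that $B$ covers a character $\psi$ of
$\Gamma_0$ for which $(Q,\phi,\psi)$ is a weight of $K$. Now apply
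Theorem~\ref{thm:AWC} to $\Gamma$.
\end{proof}

\begin{prop}\label{prop:cocycle}
 The number $n(x,b)$ depends only on $b$, the central character $\nu$ of $x$, and
 the stabiliser $\pi_x$ of the class of $x$, by the same rule for pairs and for
 weights. If $\nu=1$, it is the number of simple $k\pi_x$-modules on which $b$
 acts as the identity.
\end{prop}

\begin{proof}
Let $\tilde K$ be the universal cover of $K$, let $H$ be the semidirect product
of $\tilde K$ with its group of graph automorphisms, and let $J$ be the fibre
product of $G$ and $H$ over $\Aut(\tilde K)$. Then $J$ maps onto $G$ with kernel
$Z=1\times Z(\tilde K)$. It contains $C_G(K)\times1$, so $b\in kJ$, and its
identity component is the diagonal copy of $\tilde K$. View $x$ as a pair or
weight of $\tilde K$, and let $\tilde K_x,H_x,J_x$ be the stabilisers of $x$
itself. Then $\psi$ is afforded by a simple $k\tilde K_x$-module $V$. By the
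Clifford correspondence, $n(x,b)$ counts the simple $kJ_x$-modules over $V$ on
which $Z$ and $b$ act as the identity.

We claim that $V$ extends to $H_x$. If $\tilde K$ is simple, then
$H_x/\tilde K_x$ embeds in $\fS_3$, so it has cyclic Sylow subgroups and the
claim holds. In general $x$ is a product over the simple factors. After
conjugating $x$ and identifying isomorphic factors suitably, $H_x$ is a direct
product of wreath products of such stabilisers with symmetric groups. A tensor
power of a module extends to the wreath product, which proves the claim.

Pull an extension back to a $kJ_x$-module $\hat V$. By Gallagher's theorem, the
simple modules over $V$ are the $\hat V\otimes U$, with $U$ a simple module for
$J_x/\tilde K_x$. This quotient is the preimage of $\pi_x$ in $J/\tilde K$. On
$\hat V$ the group $C_G(K)\times1$ acts trivially and $Z$ acts by $\nu$. So
$n(x,b)$ is the number of $U$ on which $Z$ acts by $\nu^{-1}$ and $b$ acts as
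the identity.
\end{proof}

For a simple, simply connected group $K$ consider the following statement.
\begin{enumerate}
\item[(E)] There is an $\Out(K)$-equivariant bijection between the classes of
 modular pairs and the classes of weights of $K$ which preserves central
 characters and cores.
\end{enumerate}
Taking products, such bijections for the simple factors give one for any
connected group, equivariant under all automorphisms. By the last two
propositions, \emph{Theorem~\ref{thm:block} holds for $G$ as soon as {\rm(E)}
holds for the universal covers of the simple factors of $G^\circ$.}

\subsection{Alternating sums.}
A \emph{chain} of $G$ is a sequence $\sigma=(1=E_0<\dots<E_n)$ of elementary
abelian $\ell$-subgroups. We put $|\sigma|=n$ and $E_\sigma=E_n$, and write
$G_\sigma$ for the stabiliser of $\sigma$. In a \emph{signed count}, an object
involving $\sigma$ is counted with sign $(-1)^{|\sigma|}$. There are finitely
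many classes of chains, and for a function $f$ on compact Lie groups we set
\[Df(G)=\sum_{\sigma/G}(-1)^{|\sigma|}f(G_\sigma).\]
The next lemma is Quillen's contraction argument, as used in \cite{KR89}.

\begin{lem}\label{lem:cancel}
 Let $B\le G$ be closed, let $\Omega\ne1$ be an elementary abelian
 $\ell$-subgroup of $Z(B)$, and let $H\ge C_G(B)^\circ$ be a closed subgroup
 normalising $B$ and $\Omega$. Let $\cP$ be an $H$-stable set of elementary
 abelian $\ell$-subgroups normalised by $B$, which together with any $E$ contains
 $1$, $C_E(\Omega)$ and $C_E(\Omega)\Omega$. Then
 $\sum(-1)^{|\sigma|}f(H_\sigma)=0$ for each $H$-invariant function $f$, the sum
 being over the $H$-classes of chains with all terms in $\cP$.
\end{lem}

\begin{proof}
The sum is finite, because $C_G(B)^\circ$ has open orbits on the compact
manifolds $(G/G_\sigma)^B$. Assume $\cP\ne\emptyset$ and regard $H$ as a discrete
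group. The inequalities $E\ge C_E(\Omega)\le C_E(\Omega)\Omega\ge\Omega$
contract the order complex of $\cP\setminus\{1\}$ $H$-equivariantly. For a closed
subgroup $U\le H$, the contraction preserves the subcomplex of points fixed by
some conjugate of $U$. The quotient of that subcomplex by $H$ is thus finite and
contractible. So the signed count of the classes of chains such that $H_\sigma$
contains a conjugate of $U$ is zero. Inclusion up to conjugacy is a partial order
on classes of closed subgroups, and M\"obius inversion gives the result.
\end{proof}

Let $l(G)$, $w(G)$ and $z(G)$ be the numbers of classes of modular pairs, of
weights, and of weights with $P=1$. Let $e(G)$ be the number of classes of
$(\phi,t)$ with $t\in C_G(\phi)$ and $C_G(\phi,t)$ finite. For a finite group,
$e$ is the class number and $z$ is the number of characters of defect zero.

\begin{prop}\label{prop:KR}
 We have $Dw(G)=z(G)$ and $Dl(G)=De(G)$. Hence, if $l(G_\sigma)=w(G_\sigma)$
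 whenever $|\sigma|>0$, then
 \[l(G)-w(G)=De(G)-z(G).\]
\end{prop}

\begin{proof}
The class of an $\ell$-toral subgroup $P$ contributes
$\sum(-1)^{|\sigma|}z(N_G(P)_\sigma/P)$ to $Dw(G)$, summed over the
$N_G(P)$-classes of $P$-stable chains. For $P\ne1$ this vanishes by (T1) and
Lemma~\ref{lem:cancel}, with $B=P$ and $\Omega=\Omega_1(Z(P))$. For $P=1$ it is
$z(G)$, by Lemma~\ref{lem:radical}.

A homomorphism $\phi$ into $G_\sigma$ centralises $E_\sigma$. So for the second
equality we may fix $\phi$ and work with the chains of $C=C_G(\phi)$. We must
compare the signed count of the $\ell$-regular classes of the groups
$\pi_0(C_\sigma)$ with that of the classes of the $C_\sigma$ having finite
centraliser.

Call $tS$ a \emph{Cartan coset} of a compact Lie group $U$ if $t\in U$ and $S$
is a maximal torus of $C_U(t)$. By Segal's theory of Cartan subgroups
\cite[IV.4]{BtD}, the Cartan cosets in a given component of $U$ are all
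$U^\circ$-conjugate. So the first count is over the Cartan cosets of the
$C_\sigma$ containing an element of finite $\ell'$-order, and the second is over
those with $S=1$. Neither condition involves $\sigma$, and both hold if the
closed abelian group $B=\langle tS\rangle$ has no element of order $\ell$.

It remains to see that a coset with $\Omega:=\Omega_1(B)\ne1$ contributes zero.
Let $H$ be its stabiliser in $C$. Let $\cP$ be the set of all elementary abelian
$\ell$-subgroups of $C$ normalised by $B$, and let
$\cP'=\{E\in\cP\mid C_C(BE)^\circ\ne S\}$. Then $tS$ is a Cartan coset of
$C_\sigma$ exactly when $\sigma$ is a chain in $\cP$ and not a chain in $\cP'$.
Lemma~\ref{lem:cancel} applies to both sets.
\end{proof}

\subsection{Comparison with Chevalley groups.}
Let $K$ be simple and adjoint, let $a$ be a graph automorphism of order $1$, $2$
or $3$, and let $G=K\rtimes\langle a\rangle$. Choose a large prime $p$. Let
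$\bG=\bK\rtimes\langle a\rangle$ be the corresponding algebraic group over
$\overline\FF_p$, and let $\bG^*=\bK^*\rtimes\langle a\rangle$, with $\bK^*$ the
simply connected group dual to $\bK$. Next choose a prime $r$, large in terms of
$p$. Finally let $q=p^m$ with $m$ sufficiently divisible, and let $F$ be the
standard Frobenius map over $\FF_q$.

Thus $\ell r$ divides $q-1$. The proofs below single out finitely many elements
and closed subgroups, independently of $q$. We may assume that $F$ fixes these
elements, stabilises these subgroups, acts trivially on their component groups,
and splits a maximal torus in each of them.

\begin{lem}\label{lem:strata}
 Let $\bH$ be $\bG^*$ or one of the groups $\bG_\sigma$, and let $\bH_1,\bH_2$
 be normal subgroups containing $\bH^\circ$. Consider pairs $(F',t)$ with
 $F'\in\bH_1F$ and $t\in\bH_2^{F'}$ semisimple. Let $f(F',t)$ be an
 $\bH$-invariant integer-valued function which depends on $t$ only through
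 $\bC=C_\bH(t)$, and which vanishes if $Z(\bC)^\circ$ is a non-trivial
 $F'$-split torus. Then the sum of $f$ over the $\bH$-classes of pairs with
 $Z(\bC)$ infinite is divisible by $r$. Only finitely many classes of $t$ have
 $Z(\bC)$ finite.
\end{lem}

\begin{proof}
Every semisimple element is conjugate into one of finitely many diagonalisable
subgroups, and the elements of such a subgroup have finitely many different
centralisers. So there are finitely many classes of groups $\bC$, which gives the
last assertion.

Fix $\bC$ with infinite centre. Let $\bZ$ be the group of semisimple elements of
$Z(\bC)\cap\bH_2$, and let $\bZ'=\{t\in\bZ\mid C_\bH(t)=\bC\}$. The group
$N_\bH(\bC)/\bC$ is finite, of order prime to $r$, and acts freely on $\bZ'$.
The relevant $F'$ have the form $nF$ with $n\in N_\bH(\bC)$, and $f=0$ if
$n\in\bC$. So it suffices to show that $q-1$ divides $|(\bZ')^{nF}|$ for
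$n\notin\bC$.

The complement of $\bZ'$ in $\bZ$ is the union of the finitely many subgroups
$\bZ\cap Z(C_\bH(t))$ with $t\in\bZ\setminus\bZ'$. Let $\bY$ be $\bZ$ or an
$n$-stable intersection of some of these. We claim that
\[|\bY^{nF}|\equiv|\bY^n\cap\bY^F|\pmod{q-1}.\]
If $\bY^n$ is infinite, both groups contain the $F$-fixed points of a split
torus of rank one. If $\bY^n$ is finite, it lies in $\bY^F$. With determinants
taken on the character group of $\bY^\circ$, the two sides are then
$|\pi_0(\bY)^n|\det(q-n)$ and $|\pi_0(\bY)^n|\det(1-n)$; note that
$\det(1-n)<p$. This proves the claim.

The smallest of the intersections containing a given fixed point of $nF$, or of
$n$, is $n$-stable. So M\"obius inversion over the groups $\bY$ gives
$|(\bZ')^{nF}|\equiv|(\bZ')^n\cap\bZ^F|=0$.
\end{proof}

\begin{prop}\label{prop:q=1}
 With $s$ running over the $G$-classes of elements of $K$, only finitely many of
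 the numbers $De(C_G(s))$ are non-zero, and
 \[\sum_sDe(C_G(s))\equiv z(\bG^F)\pmod r.\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:AWC} and Proposition~\ref{prop:KR}, $z(\bG^F)=De(\bG^F)$.
This is the signed count of the $\bG^F$-classes of pairs $(\sigma,y)$, with
$\sigma$ a chain of $\bG^F$ and $y\in\bG^F_\sigma$. Write $\bB$ for the
centraliser of $y$ in $\bG_\sigma$. We transform this count in three steps.

\emph{Step 1: split tori.} The maximal $F$-split tori $\bS$ of $\bB$ are
$\bB^F$-conjugate, so we may count triples $(\sigma,y,\bS)$ instead. Fix
$(y,\bS)$ with $\bS\ne1$. Let $\cP$ be the set of $y$-stable elementary abelian
$\ell$-subgroups $E\le\bG^F$ centralising $\bS$. Let $\cP'$ consist of those for
which $\bS$ is not a maximal split torus of $C_\bG(E,y)$. The chains to be
counted are those in $\cP$ which are not in $\cP'$. Lemma~\ref{lem:cancel}
applies to both sets, with $B=\langle y,\bS^F\rangle$ and $\Omega$ the
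$\ell$-torsion subgroup of $\bS$. So we need only count the pairs $(\sigma,y)$
for which $\bB$ is \emph{anisotropic}, that is, has no non-trivial split torus.

\emph{Step 2: replacing the Frobenius map by an element.} By Lang's theorem the
coset $\bK F$ is a single $\bG$-class. Hence we are counting the $\bG$-classes
of triples $(\sigma,y,F')$, where $F'\in\bK F$ centralises $E_\sigma$ and $y$,
and $\bB$ is anisotropic for $F'$. Fix one of the finitely many class
representatives $\sigma$, and let $y=tu$ be the Jordan decomposition. Apply
Lemma~\ref{lem:strata} with $\bH=\bH_2=\bG_\sigma$ and $\bH_1=C_\bK(E_\sigma)$,
letting $f(F',t)$ be the number of unipotent classes of $\bC^{F'}$ with
anisotropic centraliser in $\bC$. Modulo $r$ we may thus discard all triples with
$Z(\bC)$ infinite.

Finitely many classes of $(\sigma,y)$ remain, and we take representatives fixed
by $F$. For each of them, the $\bB$-classes in $(\bB\cap\bH_1)F$ correspond to
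the $\bB$-classes of components $\bB^\circ s$ of $\bB\cap\bH_1$. We may take $s$
semisimple. Indeed, as $p$ is large, a unipotent element $v\in\bB$ centralises
$E_\sigma$, and the one-parameter subgroup $\exp(\lambda\log v)$ joins it to $1$
inside $\bB$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\bB$ is anisotropic for $sF$;
\item $\bB^\circ/R_u(\bB)$ is a torus on which $s$ has finitely many fixed
 points;
\item $C_\bB(s)$ contains no non-trivial torus.
\end{enumerate}
Here (i)$\Leftrightarrow$(ii) holds because reductive groups over finite fields
are quasi-split. The equivalence (ii)$\Leftrightarrow$(iii) holds because a
semisimple automorphism of a non-trivial connected semisimple group centralises
a non-trivial torus \cite[Sec.~8, 10]{St68}. Under (ii) the component
$\bB^\circ s$ is a single class modulo $R_u(\bB)$, so its semisimple elements
are all conjugate. Moreover (iii) forces $Z(\bC)$ to be finite, since
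$Z(\bC)^\circ\le C_\bB(s)$.

So $z(\bG^F)$ is congruent to the signed count of the $\bG$-classes of triples
$(\sigma,y,s)$ such that
\begin{enumerate}
\item[$(*)$] $y\in\bG_\sigma$, the element $s\in C_\bK(E_\sigma,y)$ is
 semisimple, and the stabiliser of the triple contains no non-trivial torus.
\end{enumerate}

\emph{Step 3: passing to the compact group.} Over $\CC$ there are finitely many
classes of triples satisfying $(*)$, by the same argument. Elementary abelian
$\ell$-subgroups of $\bG$ have bounded rank. Also, a closed matrix group
contains no non-trivial torus if and only if some non-zero scalar is an
eigenvalue of none of its elements. Hence the assertion that there is a given
number of classes with given $|\sigma|$ is a first-order sentence about the
ground field. As $p$ is large, the Lefschetz principle allows us to count over
$\CC$.

There, apply the Jacobson--Morozov theorem in the reductive stabiliser of
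$(\sigma,s,t)$, to replace $u$ by a homomorphism $\phi$ from
$\operatorname{SL}_2(\CC)$. The centraliser of $\phi$ is a maximal reductive
subgroup of that of $u$, so $(*)$ says that $(\sigma,s,t,\phi)$ has finite
stabiliser. This stabiliser contains $s$ and $t$, so $E_\sigma$, $s$, $t$ and
$\phi(\SU(2))$ generate a compact group. Homomorphisms from a compact group to
$G_\CC$ and to $G$ have the same conjugacy classes, so we may count in $G$. For
fixed $s$ the signed count is $De(C_G(s))$, by definition.
\end{proof}

\begin{prop}\label{prop:table}
 If $K$ has type $B$, $C$ or $D$, assume that $\ell=2$ or that $a$ has order
 $3$. Then $\sum_sz(C_G(s))\equiv z(\bG^F)\pmod r$, with $s$ as in
 Proposition~\ref{prop:q=1}.
\end{prop}

\begin{proof}
Jordan decomposition identifies $\Irr(\bK^F)$ with the classes of pairs
$(t,\chi)$, where $t\in\bK^{*F}$ is semisimple and $\chi$ is a unipotent
character of $C_{\bK^*}(t)^F$. It preserves $\ell$-defects, and it is
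$a$-equivariant because $Z(\bK)$ is connected \cite[Thm~3.1]{CS13}. So
$z(\bG^F)=\sum z(\langle a\rangle_{(t,\chi)})$, summed over the $a$-orbits of
classes with $\chi$ of defect zero.

Unipotent characters are trivial on the centre, and $\ell\mid q-1$. So there is
no such $\chi$ if the centre of $C_{\bK^*}(t)$ contains a non-trivial split
torus. For the same reason $\chi$ is cuspidal, as its Harish-Chandra
restrictions are projective and unipotent. Apply Lemma~\ref{lem:strata} with
$\bH=\bG^*$ and $\bH_1=\bH_2=\bK^*$. For the finitely many remaining $t$, the
connected group $C_{\bK^*}(t)$ is split. Thus modulo $r$ only those $t$
contribute for which it is split and semisimple and has a cuspidal unipotent
character of defect zero.

On the other side, by (L4), $s$ contributes only if $C_K(s)^\circ$ is semisimple,
has a cuspidal pair, and has $\ell$ as a very good prime.

In type $A$ nothing contributes to either side: split groups of type $A$ have
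no cuspidal unipotent character, and $K$ has no cuspidal pair. The same holds in
types $B,C,D$ with $\ell=2$. There cuspidal unipotent characters have positive
$2$-defect, and all factors of a semisimple $C_K(s)^\circ$ have type $B$, $C$ or
$D$.

This leaves $D_4$ and the exceptional types. Here $t$ must be central, since any
other semisimple centraliser has a factor of type $A$, $B_4$ or $D_8$, and so no
cuspidal unipotent character. Table~\ref{tab} has one row for each class of $s$
such that $C_K(s)^\circ$ is semisimple and has cuspidal pairs, and it gives their
number $c$ (see \cite{Lu84} and \cite[Sec.~19--21]{Lu86}). The last column lists
the primes which are not very good for $C_K(s)^\circ$. The cuspidal unipotent
characters of $\bK^{*F}$ are distributed over the rows, $c$ to each. Their
degrees \cite[13.8, 13.9]{Ca85} show that, for $\ell\mid q-1$, they have positive
$\ell$-defect exactly when $\ell$ appears in the last column.

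\begin{table}[ht]
\caption{Cuspidal pairs and cuspidal unipotent characters}\label{tab}
$\begin{array}{c|lc|l|l}
 K& C_K(s)^\circ& c& \text{characters}& \text{primes}\\ \hline
 D_4& A_1^4& 1& D_4& 2\\ \hline
 G_2& G_2& 1& G_2[1]& 2,3\\
 & A_1^2& 1& G_2[-1]& 2\\
 & A_2& 2& G_2[\theta^{\pm1}]& 3\\ \hline
 F_4& F_4& 1& F_4^{II}[1]& 2,3\\
 & B_4& 1& F_4^{I}[1]& 2\\
 & C_3A_1& 1& F_4[-1]& 2\\
 & A_3A_1& 2& F_4[\pm i]& 2\\
 & A_2^2& 2& F_4[\theta^{\pm1}]& 3\\ \hline
 E_6& A_2^3& 2& E_6[\theta^{\pm1}]& 3\\ \hline
 E_7& A_3^2A_1& 2& E_7[\pm\xi]& 2\\ \hline
 E_8& E_8& 1& E_8^{II}[1]& 2,3,5\\
 & D_8& 1& E_8^{I}[1]& 2\\
 & E_7A_1& 1& E_8[-1]& 2,3\\
 & E_6A_2& 2& E_8[\theta^{\pm1}]& 2,3\\
 & D_5A_3& 2& E_8[\pm i]& 2\\
 & A_4^2& 4& E_8[\zeta^j]& 5\\
 & A_5A_2A_1& 2& E_8[-\theta^{\pm1}]& 2,3
\end{array}$
\end{table}

Let $c_\ell$ be the sum of the numbers $c$ over the rows for $K$ in which $\ell$
does not appear, and let $\Lambda$ be the fundamental group of $K$. If
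$c_\ell\ne0$, then $\Lambda$ is an $\ell'$-group. The cuspidal unipotent
characters are $a$-stable and $Z(\bK^*)\cong\Irr(\Lambda)$, so
\[z(\bG^F)\equiv c_\ell\cdot z(\Lambda\rtimes\langle a\rangle)\pmod r.\]

Each $s$ in the table corresponds to a node fixed by all symmetries of the
affine Dynkin diagram, so $\pi_0(C_G(s))\cong\Lambda\rtimes\langle a\rangle$. A
cuspidal pair $(\phi,\rho)$ of $C_K(s)^\circ$ is determined by its central
character, and $s$ generates the centre of $C_K(s)^\circ$. So its class is stable
under $C_G(s)$. By Gallagher's theorem it remains to extend $\rho$ to
$C_G(s,\phi)$. This can be checked over the Sylow subgroups of
$\Lambda\rtimes\langle a\rangle$, which are cyclic except for $\Lambda$ in type
$D_4$. In that case $\phi$ has summands of dimensions $3,3,1,1$, its centraliser
in $\SO(8)$ is $\mathrm S(\OO(2)\times\OO(2))$, and $s$ is the image of $(d,d)$
with $d=\operatorname{diag}(1,-1)$. So $C_K(s,\phi)$ is the image of the group
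of all $(g,\pm g)$ with $g$ a signed permutation matrix. This image is abelian,
so $\rho$ extends to it.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We prove (E) for a simple, simply connected group $\tilde K$, by induction on its
dimension. Thus Theorem~\ref{thm:block} holds for all compact Lie groups of
smaller dimension. By Lemma~\ref{lem:core} and
Proposition~\ref{prop:connected}, both modular pairs and weights are partitioned
according to basic pairs. For each basic pair $(\phi,\rho_0)$ we need a bijection
equivariant under its stabiliser in $\Out(\tilde K)$.

Suppose that $\phi\ne1$, and put $C=C_{\tilde K}(\phi)^\circ$. By
Proposition~\ref{prop:connected} and induction, the weights in question
correspond equivariantly to $\cS(C)$. If $\ell$ is good for $\tilde K$, it is
good for $C$. By (L2), (L1) and Lemma~\ref{lem:core}, both $\cS(C)$ and the set of
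modular pairs in question are then canonically in bijection with
$\Irr(N_{\tilde K}(L)/L)$. If $\ell$ is bad, (L3) leaves two cases, both with
trivial stabiliser. For $E_6$ and $\ell=2$, there are $7$ ordinary pairs with the
given central character. Only the class $E_6(a_3)$ has fewer modular than
ordinary ones, and we get $6=|\cS(G_2)|$ modular pairs. For $E_7$ and $\ell=3$,
there are $26$ ordinary pairs, only $E_7(a_5)$ loses one, and we get
$25=|\cS(F_4)|$.

It remains to compare $X=\cS(K)$ with the set $Y$ of classes of Alperin weights
of the adjoint group $K$. We claim that for each graph automorphism $a$,
\begin{equation}\label{eq:orbits}
 \sum_{x\in X/\langle a\rangle}|\langle a\rangle_x|_{\ell'}
 =\sum_{y\in Y/\langle a\rangle}|\langle a\rangle_y|_{\ell'}.
\end{equation}

First let $K$ have type $B,C,D$, with $\ell$ odd and $a^2=1$. For $a=1$ the claim
is \cite[Thm~1]{KMS}. Otherwise $K$ has type $D_n$. By Clifford theory the left
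side is $|\Irr(W(C_n))|$, and by Propositions~\ref{prop:clifford}
and~\ref{prop:cocycle} the right side counts the Alperin weights of $\OO(2n)$.
The classes of $\ell$-stubborn subgroups $P$ of $\OO(2n)$ and of $\Sp(n)$
correspond bijectively, with isomorphic groups $N(P)/P$ (see \cite[Thms~6
and~8]{O94} and the proof of \cite[Prop.~3.1]{KMS}). So the claim follows from
\cite[Thm~1]{KMS} for $\Sp(n)$.

In all other cases put $G=K\rtimes\langle a\rangle$. By
Propositions~\ref{prop:clifford} and~\ref{prop:cocycle}, the two sides of
\eqref{eq:orbits} count the modular pairs and the weights of $G$ with trivial
core. The other cores have already been matched, so the difference of the two
sides is $l(G)-w(G)$. As $C_G(K)=1$, the groups $G_\sigma$ with $|\sigma|>0$ and
$C_G(s)$ with $s\ne1$ have smaller dimension than $G$. So
Proposition~\ref{prop:KR} gives
\[l(G)-w(G)=De(G)-z(G)=\sum_s\big(De(C_G(s))-z(C_G(s))\big).\]
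By Propositions~\ref{prop:q=1} and~\ref{prop:table}, this integer is divisible
by every sufficiently large prime $r$. It is therefore zero, and
\eqref{eq:orbits} holds.

Taking $a=1$ gives $|X|=|Y|$. If $a$ has prime order $j$, the left side of
\eqref{eq:orbits} is $|X|/j+(j_{\ell'}-1/j)|X^a|$, so $|X^a|=|Y^a|$. Thus $X$ and
$Y$ afford the same permutation character of $\Out(K)$. This suffices unless $K$
has type $D_4$. In that case $\fS_3$ has orbits of lengths $1$ and $3$ on the
classes of homomorphisms $\phi$, and $|A_K(\phi)|\le2$. So the same orbit lengths
occur in $X$, and the permutation character does not contain the sign character.
Then $Y$ also has only orbits of lengths $1$ and $3$, and $X\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
Put $K=G^\circ$ and $\Delta=C_G(K)/Z(K)^\circ$. The principal block idempotent
$b$ of $k\Delta$ is a sum of blocks of $G$. Its image in $k\pi$ is the idempotent
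of $B_0$, since the kernel of $\Delta\to\pi$ is central. By (E) and
Propositions~\ref{prop:clifford} and~\ref{prop:cocycle}, applied to $\bar G$,
the right side of the asserted formula counts the classes of Alperin weights in
$b$.

Let $(P,\rho)$ be an Alperin weight of $G$. Let $U$ and $V$ be the images of
$C_\Delta(P)$ and $C_G(P)$ in $\Gamma=N_G(P)/P$; both are normal. By Brauer's
third main theorem, $\Br_P(b)$ is the principal block idempotent of
$C_\Delta(P)$, and it maps to that of the central quotient $U$. The constituents
of $\rho|_U$ have defect zero, so $(P,\rho)$ lies in $b$ if and only if
$U\le\ker\rho$. By \eqref{eq:wF} we must show that this is equivalent to
$V\le\ker\rho$. Since $O_\ell(\Gamma/\ker\rho)=1$, it is enough to prove that $U$
and $V$ have the same $\ell'$-elements. By the proof of
Proposition~\ref{prop:clifford}, $Q=P\cap K$ is $\ell$-stubborn in $K$, so
$Z(K)\le C_K(Q)=Z(Q)$.

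An element of $U$ is represented by some $g\in C_G(K)$ acting trivially on $Q$
and on $P/Q$. The group $H^1(P/Q,Z(Q))$ has $\ell$-power exponent, so some
$g^{\ell^i}$ lies in $Z(Q)C_G(P)$. Hence the $\ell'$-elements of $U$ lie in $V$.

Conversely, an $\ell'$-element of $V$ is represented by some $g\in C_G(P)$ of
finite $\ell'$-order. The group $Q$ normalises a maximal torus of $C_K(g)$, whose
centraliser in $K$ is a maximal torus $T$. If the torus $[T,g]$ were non-trivial,
it would contain an element of order $\ell$ centralised by $Q$. That element
would lie in $Z(Q)$ and so be fixed by $g$, contrary to coprime action. So $g$
centralises $T$, and therefore induces an inner automorphism of $K$. It follows
that $g\in Z(Q)g'$ with $g'\in C_G(K)$ and $[g',P]\le Z(K)$. As
$H^1(\pi_0(P),\pi_0(Z(K)))$ is an $\ell$-group, some $(g')^{\ell^i}$ lies in
$C_\Delta(P)$ modulo $Z(K)$. So the image of $g$ lies in $U$.
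\end{proof}

\section{Bad primes and the Weyl group}\label{sec:bad}

\begin{prop}\label{prop:weyl}
 Let $G$ be a compact Lie group with maximal torus $T$, Weyl group $W=N_G(T)/T$
 and $\ell$-fusion system $\cF$. Then $\bw(\cF)\le|\Irr(W)|$. If $\ell$ is good
 for $G^\circ$ and does not divide $|G:G^\circ|$, then
 \[\bw(\cF)=|\Irr(N_G(T)/C_G(T))|.\]
\end{prop}

\begin{proof}
We have $W=W_0\rtimes\pi$, where $W_0$ is the Weyl group of $G^\circ$ and $\pi$
acts through symmetries of the Dynkin diagram. The wreath product argument from
the proof of Proposition~\ref{prop:cocycle} shows that each $\chi\in\Irr(W_0)$
has an extension to its stabiliser which is trivial on $C_G(T)/T$. In particular
$|\Irr(W)|=\sum_{\chi\in\Irr(W_0)/\pi}|\Irr(\pi_\chi)|$.

By Theorem~\ref{thm:fusion}, the inequality follows once we have an
$\Out(K)$-equivariant injection $\cS(K)\to\Irr(W(K))$ for each simple adjoint
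group $K$. For good $\ell$, Lemma~\ref{lem:core} gives a canonical bijection. In
types $B,C,D$ with $\ell=2$, all members of $\cS(K)$ have the form $(\phi,1)$,
and we use the Springer correspondence. In exceptional types $\Out(K)$ acts
trivially on both sets. There, every ordinary pair is in the Springer series,
except for one cuspidal pair in types $G_2,F_4,E_8$. For bad $\ell$ its group
$A_K(\phi)$ has fewer Brauer characters than ordinary characters, so
$|\cS(K)|\le|\Irr(W(K))|$.

Under the additional hypotheses, $\cS(G^\circ)\cong\Irr(W_0)$ and $B_0$ contains
only the trivial character of $G^\circ C_G(G^\circ)/G^\circ\cong C_G(T)/T$. So
Theorem~\ref{thm:fusion} counts the characters of $W$ which are trivial on
$C_G(T)/T$.
\end{proof}

\begin{exmp}
If $\pi$ is an $\ell$-group, then $\bw(\cF)$ is the number of $\pi$-orbits on
$\cS(G^\circ)$. For $G=\OO(n)$ and $\ell=2$, this is the number of partitions of
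$n$ in which every even part has even multiplicity. For the connected exceptional
groups at bad primes, $\bw(\cF)$ is the number of modular pairs of the adjoint
group, and \cite[13.1]{Ca85} gives these values:
\[\begin{array}{c|ccccc}
 & G_2& F_4& E_6& E_7& E_8\\ \hline
 \ell=2& 6& 17& 22& 47& 78\\
 \ell=3& 6& 25& 24& 58& 105\\
 \ell=5& & & & & 112
\end{array}\]
\end{exmp}

\begin{rem}
For $F_4$ and $\ell=3$, the value $22$ is given in the March 2023 version of
\cite[Prop.~4.5]{KMS}. That count takes the automiser of the Sylow subgroup to be
dihedral of order $8$, contributing $5$ weights. This automiser is $N_W(R)/R$ for
a Sylow $3$-subgroup $R$ of $W$. Now $N_W(R)$ stabilises a long and a short
subsystem of type $A_2$, so $N_W(R)/R$ embeds in the square of a Klein four group.
It is therefore abelian and contributes $8$ weights. The total becomes $25$, as
Theorem~\ref{thm:fusion} requires.
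\end{rem}

\end{document}
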